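# Optimal convergence rates and a sparse coherent-state approach to the quantum dynamics of ultracold fermionic and bosonic mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multi-Layer Multi-Configuration Time-Dependent Hartree method for Mixtures (ML-MCTDHX) truncates a wave function to finitely many species functions and orbitals. We determine how many are needed for one-dimensional, harmonically trapped mixtures with contact interactions, and construct an asymptotically smaller expansion. After a quench, the $j$-th natural population of either layer, maximized over a time interval, decays as $j^{-4+o(1)}$ for all particle numbers, masses and statistics. An error $\varepsilon$ therefore requires $\varepsilon^{-2(N_{\max}+1)/3+o(1)}$ ML-MCTDHX coefficients, where $N_{\max}$ is the larger particle number. We prove that $\varepsilon^{-2/3+o(1)}$ (anti-)symmetrized coherent states suffice and give a randomized propagation scheme that generates them. No expansion in products of species functions has a smaller exponent.

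## I. Introduction

One-dimensional mixtures of ultracold atoms can be prepared with chosen particle numbers, statistics and interaction strengths [1]. When two such clouds collide, their transmission and reflection can be governed by correlations that mean-field theory omits. Describing these processes requires the time-dependent many-body wave function.

The MCTDH family of methods expands this wave function in optimized, moving orbitals [2,3]. Cao *et al.* [4] developed ML-MCTDHX for arbitrary Bose and Fermi mixtures. It uses $m_\sigma$ orbitals for the species $\sigma=A,B$, which generate $K_\sigma$ number states, and retains $M$ superpositions of these as species functions. The number of coefficients drops from $K_AK_B$ to

$$\mathcal N=M^2+M(K_A+K_B).\tag{1}$$

Convergence is assessed in Ref. [4] by comparing runs and inspecting the smallest natural populations. This leaves open how $M$, $m_\sigma$ and $\mathcal N$ grow with the accuracy.

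Several lines of work bear on this question. Error estimates for MCTDH [5] and recent rank-controlled tensor integrators [6] compare a computed state with best low-rank approximations. They assume bounded interactions and do not determine the best ranks. For contact interactions, the transcorrelated method accelerates the convergence of energies with the number of orbitals [7], but the number of configurations still has an exponent proportional to the particle number. For Coulomb bound states, the decay of one-body occupations is known sharply [8], while the bounds of Ref. [9] for groups of particles have an exponent that deteriorates with the group size. Mixed regularity gives sparse-grid approximations of Coulomb systems, including their dynamics [10,11]. Finally, Gaussian wave packets have long served as a dynamical basis [12,13], and their propagation has been analyzed in modulation spaces for bounded or smooth potentials [14,15].

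In this work, we prove that the dynamics with contact interactions preserves $\ell^p$-summability of coherent-state coefficients for every $p>1/2$. This yields a propagation scheme whose error with $D$ terms is $O(D^{-3/2+\kappa})$ for every $\kappa>0$ and every particle number. A matching lower bound shows that the exponent is optimal and fixes the size of both ML-MCTDHX layers. To our knowledge, these are the first sharp rates for the species layer. We borrow the lens transformation [16], Gabor expansions [17,18], Bourgain's use of time cutoffs and resonance denominators [19], and Maurey's sampling argument [20] in semistochastic form [21]. The new ingredient is a weighted class of space-time packets that is stable under arbitrarily many collisions.

Section II presents the basis, the scheme and the convergence results. Section III applies them to the collision scenarios of Ref. [4], and Sec. IV concludes. The technical proofs are in Appendices A–E.

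## II. Theory

### A. Physical systems

We consider $N=N_A+N_B$ atoms on the line, each species being bosonic or fermionic. With $\hbar$ and the common trap frequency set to one,

$$H=\sum_{i=1}^N\Big(-\frac{\partial_i^2}{2\mathcal M_i}+\frac{\mathcal M_ix_i^2}{2}\Big)+\sum_{i<j}g_{ij}\,\delta(x_i-x_j).\tag{2}$$

The masses and couplings depend only on the species. The couplings may have either sign and any finite size, and no grid is introduced. Rescaling each coordinate by $\sqrt{\mathcal M_i}$ leaves all natural populations unchanged and gives

$$H=H_0+W,\qquad H_0=\tfrac12(-\nabla^2+x^2),\qquad W=\sum_\chi g_\chi\,\delta(\nu_\chi\cdot x),$$

where $\chi$ labels the pairs and the $\nu_\chi\in\mathbb R^N$ are unit vectors. The restriction $f|_\chi$ of a function to the plane $\nu_\chi\cdot x=0$ obeys

$$\|f|_\chi\|^2\le\|f\|\,\|\nabla f\|.\tag{3}$$

Hence $H$ is defined as a form sum on the form domain $Q$ of $H_0$. It is bounded below and has discrete spectrum.

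A *quench state* is a normalized eigenstate $\Psi_0$, with the proper exchange symmetry, of a Hamiltonian $H'$ that differs from $H$ by species-dependent trap offsets and by the values of the couplings. Products of eigenstates of the two separate species are included. We study $\Psi(t)=e^{-itH}\Psi_0$ for $0\le t\le T$.

Constants $C,c>0$ may depend on $N$, the masses, the couplings and the exponents $p,\kappa$. In statements about $\Psi(t)$ they may also depend on $T$ and $\Psi_0$.

### B. Construction of the many-body basis

For $z=(z',z'')\in\mathbb R^{2N}$ let

$$T_z=e^{iz''\cdot x-z'\cdot\nabla},\qquad G_z=T_z\,\pi^{-N/4}e^{-x^2/2}.$$

Each coherent state $G_z$ is a product of $N$ one-particle Gaussians. With $\hat S$ the orthogonal projector onto the correct exchange symmetry, our ansatz is

$$\Psi_D=\sum_{j=1}^Dc_j\,\hat SG_{z_j}.\tag{4}$$

Every term is a product of two permanents or determinants. Thus $\Psi_D$ is an ML-MCTDHX state with $M\le D$ and $m_\sigma\le N_\sigma D$, but it is stored as only $D$ coefficients and $D$ phase-space points.

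For $1/2<p\le1$ we measure sparsity by

$$[\![f]\!]=\inf\Big\{\sum_j|c_j|^p:\ f=\sum_jc_jG_{z_j}\Big\}.\tag{5}$$

This quantity is countably subadditive. Since $\sum|c_j|\le(\sum|c_j|^p)^{1/p}$, the series converge both in $L^2$ and uniformly.

**Theorem 1.** *Let $1/2<p\le1$.*

*(a) For all $f$ and $t\ge0$, $[\![e^{-itH}f]\!]\le Ce^{Ct}[\![f]\!]$.*

*(b) Every quench state satisfies $[\![\Psi_0]\!]<\infty$.*

Part (a) is proved in Appendices A–C and part (b) in Appendix D. The threshold has a simple origin. A contact collision transfers momentum $q$ with an amplitude of order $q^{-2}$, as in the familiar momentum tail [22], and $\sum_qq^{-2p}$ converges for $p>1/2$. The proof shows that repeated and resonant collisions do not raise this threshold.

### C. Propagation scheme

Let $\Psi_0$ be given by an expansion with $\sum|c_j|^p<\infty$. The proof of Theorem 1(a) is constructive and produces

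$$\Psi(t)=\sum_\gamma c_\gamma G_{z_\gamma},\qquad|c_\gamma|\le w_\gamma,\qquad\sum_\gamma w_\gamma^p\le Z,\tag{6}$$

with $Z$ bounded on $[0,T]$. Here $\gamma$ is a finite list of integers recording a collision history. The point $z_\gamma$ and the weight $w_\gamma$ follow from $\gamma$ without evaluating any expansion coefficient beyond the initial one. For a history with $n$ collisions, $c_\gamma$ is the initial coefficient times $O(n+1)$ explicit integrals of dimension $O(N)$. Such histories contribute at most $C2^{-n/2}$ to $\sum w_\gamma^p$ (Appendix C).

Given $D\ge2$, the scheme has four steps.

1. Discard all histories with more than $C\log D$ collisions.
2. Keep every remaining term with $w_\gamma\ge w_*:=(Z/D)^{1/p}$.
3. Let $\Omega$ be the total weight of the other remaining terms. Draw $D$ of them independently with probabilities $w_\gamma/\Omega$, and add $\frac{\Omega}{Dw_\gamma}c_\gamma G_{z_\gamma}$ for each draw.
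4. Apply $\hat S$ and call the result $\widetilde\Psi(t)$.

**Theorem 2.** *For each $t\in[0,T]$, the state $\widetilde\Psi(t)$ has the form (4) with at most $2D$ terms. It requires $O(D\log D)$ integrals and satisfies*

$$\big(\mathbb E\|\widetilde\Psi(t)-\Psi(t)\|^2\big)^{1/2}\le CD^{1/2-1/p}.\tag{7}$$

*In particular, quench states admit the rate $D^{-3/2+\kappa}$ for every $\kappa>0$.*

*Proof.* With a large enough constant, step 1 changes the state by $O(D^{-2})$. Step 2 keeps at most $Zw_*^{-p}=D$ terms. In step 3 we have $\Omega\le Zw_*^{1-p}$, the estimator is unbiased, and each draw has norm at most $\Omega/D$. Its variance is therefore at most

$$\Omega^2/D\le Z^{2/p}D^{1-2/p}.$$

Step 4 cannot increase the error, because $\hat S\Psi(t)=\Psi(t)$. The last assertion follows from Theorem 1(b) with $p$ close to $1/2$. ∎

The count treats the integrals as exact and omits index bookkeeping and the preparation of $\Psi_0$. It is not a bit-complexity bound.

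### D. Convergence of the species and particle layers

As in Ref. [4], let $\lambda_j(t)$ and $n_j^\sigma(t)$ be the decreasing natural populations of the species and of a single $\sigma$ particle, each summing to one. Their square roots are the singular values of $\Psi(t)$ across the corresponding bipartitions.

**Theorem 3.** *For every quench state and every $\kappa>0$,*

$$\lambda_j(t),\ n_j^\sigma(t)\le Cj^{-4+\kappa}\qquad(0\le t\le T,\ j\ge1).\tag{8}$$

*Proof.* For $p\le1$, the sum of the $p$-th powers of the singular values is subadditive [23]. Each $G_z$ has rank one across every bipartition of the particles. Consequently,

$$\sum_j\lambda_j^{p/2}\le[\![\Psi(t)]\!],\qquad\sum_j(n_j^\sigma)^{p/2}\le[\![\Psi(t)]\!].$$

Monotonicity in $j$ and Theorem 1 give the bound $Cj^{-2/p}$. ∎

The same inequality shows that every interspecies Rényi entropy of order above $1/4$ grows at most linearly in time.

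The next result, proved in Appendix E, shows that the exponent 4 is exact.

**Theorem 4.** *Let $g_{AB}\ne0$, and let $\Psi_0$ be a quench state that does not vanish identically on the plane $x_1^A=x_1^B$. This holds whenever $\Psi_0$ is a ground state of $H'$ in its symmetry sector. Then for every $T>0$ and $j\ge1$ there is a time $t_j\in[0,T]$ with*

$$\lambda_j(t_j),\ n_j^A(t_j),\ n_j^B(t_j)\ge cj^{-4}.\tag{9}$$

By the optimality of the Schmidt truncation, any state with $M$ species functions differs from $\Psi(t_{2M})$ by at least

$$\Big(\sum_{M<j\le2M}\lambda_j(t_{2M})\Big)^{1/2}\ge cM^{-3/2}.\tag{10}$$

The same argument applies to the orbitals. Conversely, some realization in Theorem 2 attains the bound (7). The smallest basis sizes that represent $\Psi(t)$ to accuracy $\varepsilon$ throughout $[0,T]$ thus obey

$$c\,\varepsilon^{-2/3}\le M,\ m_A,\ m_B\le C\varepsilon^{-2/3-\kappa}.\tag{11}$$

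For either statistics, $K_\sigma$ grows as $m_\sigma^{N_\sigma}$. With $N_{\max}=\max(N_A,N_B)$, the minimal sizes of the three expansions are

$$K_AK_B=\varepsilon^{-2N/3+o(1)},\qquad\mathcal N=\varepsilon^{-2(N_{\max}+1)/3+o(1)},\qquad D=\varepsilon^{-2/3+o(1)}.\tag{12}$$

The lower bounds hold however the basis functions are chosen, so they apply to every ML-MCTDHX run. Equation (10) also shows that no method whose output is a sum of $D$ products of species functions can improve the exponent in Theorem 2.

### E. Generalizations

The proofs of Theorems 1–3 do not use the number of species. They hold for any number of components and any bipartition of the particles.

They also allow additional pair or one-body potentials $w(\nu\cdot x)$ with a Schwartz profile $w$, such as Gaussian barriers. In step 1 of Appendix B, the multiplier is then replaced by $\theta(t)(1+t^2)^{-1}w(\nu\cdot x/\sqrt{1+t^2})$, and only the term $q=0$ is needed. The same simplification occurs in Appendix D. In Eq. (C3), the extra bounded terms cancel as $\tau\to0$.

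## III. Applications: Collisional dynamics of binary mixtures

In the scenarios of Ref. [4], two species start in the ground state of displaced harmonic traps and collide after the offsets are removed. All four theorems apply, whether or not the initial ground state includes the interspecies coupling. Equation (12) gives the following exponents $\alpha$ in the size $\varepsilon^{-\alpha+o(1)}$.

| Mixture | No species layer | ML-MCTDHX | Ansatz (4) |
|---|---|---|---|
| 2 bosons, 2 fermions | $8/3$ | $2$ | $2/3$ |
| 10 bosons, 3 fermions | $26/3$ | $22/3$ | $2/3$ |
| 6 + 6 fermions | $8$ | $14/3$ | $2/3$ |

The first two columns quantify the saving from the species layer. The last shows that the remaining dependence of the exponent on the particle number comes from storing each species function in all $K_\sigma$ number states.

The results also sharpen the usual convergence test. The exact population $\lambda_M$ is $O(M^{-4+\kappa})$, whereas the discarded population reaches at least $cM^{-3}$. Asymptotically, the smallest retained population therefore understates the squared error by a factor of at least $cM^{1-\kappa}$. Moreover, both layers have the same exponent, so the greater sensitivity to $M$ reported in Ref. [4] does not reflect a slower power law.

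## IV. Conclusions

We have determined the convergence exponents of both ML-MCTDHX layers for trapped mixtures with contact interactions. A sparse coherent-state expansion lowers the exponent of the total size from $2(N_{\max}+1)/3$ to the optimal value $2/3$, and a randomized scheme attains it.

These statements are asymptotic in the accuracy. The constants depend on $N$, grow exponentially with $T$, and have not been optimized. We have made no numerical tests and claim no speed-up at the accuracies of current simulations. The upper bound in Eq. (11) concerns the best state within the ML-MCTDHX ansatz, and we do not prove that the variational equations of motion find it. Unequal trap frequencies and the precise correction to the $j^{-4}$ law remain open.

## Appendix A: Space-time packets

We call a family of Schwartz functions *tame* if each Schwartz seminorm is bounded by a constant independent of all packet labels and of the parameters $t,\eta,\tau$ below. We write $\langle s\rangle=(1+|s|^2)^{1/2}$ and absorb constant phases into coefficients.

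The states $G_z$, $z\in\mathbb Z^{2N}$, form a frame with a Schwartz dual window $h$ [17,18], so that $f=\sum_z\langle T_zh,f\rangle G_z$. For tame $f$ the coefficients decay faster than any power, uniformly. Therefore

$$[\![T_zf]\!]\le C\qquad(f\text{ tame},\ z\in\mathbb R^{2N}).\tag{A1}$$

Fix a function $a$ on $\mathbb R^{1+N}$ with $\hat a\in C_c^\infty((-1,1)^{1+N})$ and $\sum_{m\in\mathbb Z^{1+N}}|\hat a(\cdot-m)|^2=1$. Expanding $\overline{\hat a(\cdot-m)}\,\hat b$ in a Fourier series gives

$$b(X)=\sum_{l,m\in\mathbb Z^{1+N}}c_{lm}\,e^{im\cdot X}a(X-l).\tag{A2}$$

For tame $b$, the $c_{lm}$ again decay faster than any power.

Let $\mathcal L=i\partial_t+\frac12\nabla^2$ and $U(t)=e^{it\nabla^2/2}$. The Galilean boost

$$(\Gamma_{v,x_0}f)(t,x)=e^{i(v\cdot x-v^2t/2)}f(t,x-x_0-vt)$$

commutes with $\mathcal L$. Fix $\eta\ge1$ and a smooth cutoff $\theta$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

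A *packet* with envelope $b$ and rate $\rho\ge\eta$ is a function

$$F=\Gamma_{v,x_0}\big[e^{i(k\cdot y-\mu t)}\,b(\rho(t-t_0),y)\big],\tag{A3}$$

where $y$ is the spatial variable inside the bracket. It is *elementary* if $b=a$. Its *weight* is

$$R=\min_{k'\in Y}\Big(1+|k-k'|+\frac{|\mu+v\cdot k'|}{\rho}\Big),\qquad Y=\operatorname{span}\{\nu_\chi:|\nu_\chi\cdot v|\le\rho\}.\tag{A4}$$

The weight equals one if $k=0$ and $\mu=0$, and it does not increase when $\rho$ increases. The space $Y$ has a basis among the vectors that define it, and there are only finitely many such bases. Hence $|v\cdot k'|\le C\rho|k'|$ on $Y$. Evaluating this at the minimizer in Eq. (A4) gives

$$|\mu|\le C\rho\,(R+|k|).\tag{A5}$$

The *size* of an expansion $F=\sum c_jF_j$ in elementary packets is $\sum|c_j|^pR_j$. We denote its infimum by $[\![F]\!]_*$ and use three properties.

**(P1)** A packet with tame envelope has $[\![F]\!]_*\le CR$. Indeed, the term $(l,m)$ of Eq. (A2), with $m=(m_0,m')$, is an elementary packet with the same $v,\rho$ and with labels $k+m'$ and $\mu-\rho m_0$. Its weight is at most $R+2|m|$.

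**(P2)** At fixed time, an elementary packet is $T_z$ applied to a tame function. Thus $\sup_t[\![F(t)]\!]\le C[\![F]\!]_*$ by Eq. (A1).

**(P3)** For tame $f$, the function $\theta(\eta t)U(t)T_zf$ is a packet with tame envelope, rate $\eta$ and $k=0$, $\mu=0$. This follows from Galilean covariance, since $U(t)$ is bounded on Schwartz space for $|t|\le2$.

## Appendix B: A single collision

**Lemma.** *Let $F$ be an elementary packet of weight $R$, let $\nu=\nu_\chi$, and put $g(t)=g_\chi(1+t^2)^{-1/2}$. There is a function $u$ with $u(0)=0$ such that*

$$\mathcal Lu=g(t)\,\delta(\nu\cdot x)F\quad\text{for }|t|<1/\eta,\qquad[\![u]\!]_*\le C\eta^{1/2-p}R.$$

*Step 1: Localization.* Choose $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$. Then

$$\delta(s)=\frac{\beta(s)}{2\pi}\sum_{q\in\mathbb Z}e^{iqs}.\tag{B1}$$

Put $V=\nu\cdot v$, so that $\nu\cdot x=\nu\cdot y+\nu\cdot x_0+Vt$.

If $|V|\le\rho$, the product $g(t)\beta(\nu\cdot x)F$ is a packet with unchanged labels and tame envelope.

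If $|V|>\rho$, use the rate $|V|$ and the central time $t_0'=-\nu\cdot x_0/V$. With $s=|V|(t-t_0')$, the envelope becomes

$$g(t_0'+s/|V|)\;\beta(\nu\cdot y\pm s)\;a\big(\rho(t_0'-t_0)+\rho s/|V|,\,y\big).$$

It is tame because $|s|\le1+|y|$ on its support. The weight has not increased.

By (P1), it now suffices to treat the sources $F_q=e^{iq\nu\cdot x}F$, where $F$ is elementary and $\nu\in Y$.

*Step 2: Detunings.* Each $F_q$ is elementary, with $k_q=k+q\nu$ and $\mu_q=\mu-qV$. Shifting $k'$ by $q\nu$ in Eq. (A4) shows that its weight is again $R$. The detuning

$$\Delta_q=\mu_q-|k_q|^2/2$$

is a real quadratic polynomial in $q$ with leading coefficient $-1/2$. The set where $|\Delta_q|\le r$ consists of at most two intervals of length at most $2\sqrt r$. Hence

$$\#\{q\in\mathbb Z:|\Delta_q|\le r\}\le2+4\sqrt r.\tag{B2}$$

We call $q$ *resonant* if $|\Delta_q|<2(N+1)(\rho+|k_q|)$.

*Step 3: Non-resonant terms.* On the envelope of a packet with the labels of $F_q$, the operator $\mathcal L$ acts as the Fourier multiplier

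$$P(\omega,\xi)=\Delta_q-\rho\omega-k_q\cdot\xi-\xi^2/2.$$

On the support of $\hat a$ we have $|P-\Delta_q|\le|\Delta_q|/2$, and all derivatives of $P/\Delta_q$ are bounded. Thus $\hat b=\Delta_q\hat a/P$ defines a tame envelope.

Let $\tilde u$ be $\Delta_q^{-1}$ times the packet with this envelope, so that $\mathcal L\tilde u=F_q$. Set

$$u_q=\theta(\eta t)\,[\tilde u-U(t)\tilde u(0)].$$

Since $\eta\le\rho$, properties (P1) and (P3) give $[\![u_q]\!]_*\le CR|\Delta_q|^{-p}$. Summing dyadically with Eq. (B2), and using $p>1/2$,

$$\sum_{q\text{ non-resonant}}[\![u_q]\!]_*\le CR\sum_{n\ge0}(2^n\rho)^{1/2-p}\le CR\,\eta^{1/2-p}.\tag{B3}$$

*Step 4: Resonant terms.* For resonant $q$, Eq. (A5) yields

$$|k_q|^2\le2|\mu_q|+2|\Delta_q|\le C\rho\,(R+|k_q|).$$

With $\rho_*=\rho R$, both $|k_q|$ and $|\Delta_q|$ are therefore at most $C\rho_*$. By Eq. (B2), there are at most $C\rho_*^{1/2}$ resonant values of $q$.

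Choose $\psi\in C_c^\infty(\mathbb R)$ with $\sum_{l\in\mathbb Z}\psi(s-l)=1$, and put $t_l=t_0+l/\rho_*$. We view the piece $\psi(\rho_*(t-t_l))F_q$ in the frame $\Gamma'=\Gamma_{v+k_q,\,x_0-k_qt_l}$. There it is a packet with $k=0$, $\mu=0$, rate $\rho_*$, central time $t_l$ and envelope

$$\psi(s)\,e^{-i\Delta_qs/\rho_*}\,a\Big(\frac{l+s}{R},\ y+\frac{k_q}{\rho_*}s\Big).$$

This envelope equals $\langle l/R\rangle^{-4}b$ with $b$ tame, and $\sum_l\langle l/R\rangle^{-4p}\le CR$.

For the source with envelope $b$, the solution vanishing at $t=0$ is $\Gamma'B$, where

$$B(t)=-i\int_0^tU(t-t')\,b(\rho_*(t'-t_l),\cdot)\,dt'.$$

For $|t|\le2$, every spatial Schwartz seminorm of $B$ is at most $C/\rho_*$. Differentiating $\partial_tB=\frac i2\nabla^2B-ib(\rho_*(t-t_l),\cdot)$ repeatedly bounds every such seminorm of $\partial_t^jB$ by

$$\frac{C_j}{\rho_*}\Big(1+\frac1{\rho_*^{-1}+|t-t_l|}\Big)^j.\tag{B4}$$

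Let $n$ be the largest integer with $2^{-n}\rho_*\ge\eta$, and put $\theta_j=\theta(2^{-j}\rho_*(t-t_l))$. Multiply $\rho_*\theta(\eta t)\Gamma'B$ by the partition

$$1=\theta_0+\sum_{j=1}^n(\theta_j-\theta_{j-1})+(1-\theta_n).$$

By Eq. (B4), the term with index $j$ is a packet with tame envelope and rate $2^{-j}\rho_*$. The last term is supported where $|t-t_l|\ge1/(2\eta)$, so it is a packet with tame envelope, rate $\eta$ and central time zero. All these packets have weight one. Thus (P1) gives

$$[\![\theta(\eta t)\Gamma'B]\!]_*\le C\rho_*^{-p}\big(1+\log(\rho_*/\eta)\big).$$

Let $u_q$ be the sum of these solutions over $l$, with their factors $\langle l/R\rangle^{-4}$. Then

$$\sum_{q\text{ resonant}}[\![u_q]\!]_*\le CR\,\rho_*^{1/2-p}\big(1+\log(\rho_*/\eta)\big)\le CR\,\eta^{1/2-p},\tag{B5}$$

because $s^{1/2-p}(1+\log s)$ is bounded for $s\ge1$.

By Eqs. (B3) and (B5), $\sum_qu_q$ converges uniformly. Since Eq. (B1) holds in distributions, summing over $q$ and over the packets from step 1 proves the lemma. ∎

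## Appendix C: Proof of Theorem 1(a)

Fix $\eta$ so large that the constant $C\eta^{1/2-p}$ of the lemma, summed over all pairs $\chi$, is at most $1/2$.

Start from $\Phi_0=\theta(\eta t)U(t)f$, for which (P1) and (P3) give $[\![\Phi_0]\!]_*\le C[\![f]\!]$. Construct $\Phi_{n+1}$ by applying the lemma to every elementary packet of $\Phi_n$ and every pair. Each generation has at most half the size of the preceding one. The uniformly convergent sum $\Phi=\sum_n\Phi_n$ therefore satisfies $\Phi(0)=f$, $[\![\Phi]\!]_*\le C[\![f]\!]$, and

$$\mathcal L\Phi=(1+t^2)^{-1/2}W\Phi\qquad(|t|<1/\eta).$$

For $0\le t\le t_*=\arctan(1/2\eta)$, define the lens transform [16]

$$\Psi(t,x)=(\cos t)^{-N/2}\,e^{-\frac i2x^2\tan t}\,\Phi(\tan t,\,x/\cos t).\tag{C1}$$

The homogeneity of the delta function gives $i\partial_t\Psi=(H_0+W)\Psi$ in distributions. The dilation and quadratic phase in Eq. (C1) send displaced tame functions to displaced tame functions. Hence $[\![\Psi(t)]\!]\le C[\![f]\!]$ by (P2) and Eq. (A1).

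It remains to identify $\Psi$ with the unitary evolution. We use

$$e^{-\tau H_0}G_z=e^{-N\tau/2}\,e^{-(1-e^{-2\tau})|z|^2/4}\,G_{e^{-\tau}z},\tag{C2}$$

and let a subscript $\tau$ denote the action of $e^{-\tau H_0}$. If $H\varphi=E\varphi$, then $\varphi_\tau$ is a Schwartz function. Testing the equation with it and inserting $H_0\varphi=E\varphi-W\varphi$ gives

$$i\frac d{dt}\langle\varphi_\tau,\Psi\rangle=E\langle\varphi,\Psi_\tau\rangle+\sum_\chi g_\chi\Big(\langle\varphi_\tau|_\chi,\Psi|_\chi\rangle-\langle\varphi|_\chi,\Psi_\tau|_\chi\rangle\Big).\tag{C3}$$

As $\tau\to0$, we have $\varphi_\tau\to\varphi$ in $Q$, so its restrictions converge by Eq. (3). Also $\|G_z|_\chi\|\le1$ for all $z$. Equation (C2) and dominated convergence in the coherent-state series then give $\Psi_\tau|_\chi\to\Psi|_\chi$ in $L^2$, boundedly in $t$.

The sum in Eq. (C3) therefore vanishes in the limit, and $\langle\varphi,\Psi(t)\rangle=e^{-iEt}\langle\varphi,f\rangle$. The eigenfunctions are complete, so $\Psi(t)=e^{-itH}f$. Iterating over intervals of length $t_*$ proves Theorem 1(a). ∎

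We finally verify the description of Eq. (6). Each collision uses the expansion (A2) twice, and each time interval uses two further frame expansions. Every function being expanded is built from the fixed windows and the labels of the preceding packet. Its coefficients are thus explicit integrals of dimension $O(N)$.

The estimates above bound these coefficients in terms of their indices and labels alone. Let $w_\gamma$ be the product of these bounds and the modulus of the initial coefficient. All size estimates then hold with $w_\gamma$ in place of $|c_\gamma|$. Over $L$ time intervals, histories with $n$ collisions contribute at most

$$C^L\binom{n+L-1}{L-1}2^{-n}\sum_j|c_j|^p$$

to $\sum w_\gamma^p$. For fixed $T$ this is at most $C2^{-n/2}$.

## Appendix D: Proof of Theorem 1(b)

Translations preserve $[\![\cdot]\!]$. After a translation we may assume

$$(H_0+W')\Psi_0=E\Psi_0,\qquad W'=\sum_\chi g'_\chi\,\delta(\nu_\chi\cdot x-d_\chi).$$

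For $0<\tau\le1$ put $J_\tau=\int_0^\tau e^{-s(H_0-E)}ds$. Then

$$\Psi_0=f-J_\tau W'\Psi_0,\qquad f=e^{-\tau(H_0-E)}\Psi_0,$$

and $f$ is a Schwartz function.

The operator $H_0^{-1/2}W'H_0^{-1/2}$ is compact, by Eq. (3) and the compact embedding of $Q$ in $L^2$. The operators $H_0J_\tau$ are uniformly bounded and tend strongly to zero. Hence $J_\tau W'$ is a contraction on $Q$ for small $\tau$, and

$$\Psi_0=\sum_{n\ge0}(-J_\tau W')^nf.\tag{D1}$$

Equation (C2) gives

$$J_\tau G_z=T_z\int_0^\tau e^{s(E-N/2)}\,e^{-(1-e^{-2s})|z|^2/4}\,G_{(e^{-s}-1)z}\,ds.$$

Each Schwartz seminorm of the integral is bounded, for some $m$, by

$$C\int_0^\tau e^{-cs|z|^2}(1+s|z|)^m\,ds\le\frac C{\tau^{-1}+|z|^2}.$$

By Eq. (A1), $[\![J_\tau G_z]\!]\le C(\tau^{-1}+|z|^2)^{-p}$.

Now insert Eq. (B1) into $W'G_z$. The product $\beta(\nu\cdot x-d)G_z$ is a displaced tame function, so it has a coherent-state expansion of bounded size. Multiplication by $e^{iq\nu\cdot x}$ shifts each phase-space point by $(0,q\nu)$. Uniformly in $z$, we obtain

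$$[\![J_\tau W'G_z]\!]\le C\max_\chi\sup_{\zeta\in\mathbb R^{2N}}\sum_{q\in\mathbb Z}\big(\tau^{-1}+|\zeta+(0,q\nu_\chi)|^2\big)^{-p}\le C\tau^{p-1/2}.$$

These expansions agree with the action on $Q$, because they converge as tempered distributions and $J_\tau$ is continuous on those. For small $\tau$ the last bound is at most $1/2$. Equation (D1) then gives $[\![\Psi_0]\!]\le2[\![f]\!]<\infty$. ∎

## Appendix E: Proof of Theorem 4

We use the unscaled coordinates and write $x=x_1^A$, $y=x_1^B$, with $\tilde x$ for the others.

*Reduction to two particles.* Let $h(\tilde x)$ be a product of normalized one-particle functions in $C_c^\infty$, and let $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$. Define

$$\mathcal K[\varphi](x,y)=\zeta(x)\zeta(y)\int\overline{h(\tilde x)}\,\varphi(x,y,\tilde x)\,d\tilde x,\qquad f[\varphi](x)=\mathcal K[\varphi](x,x).$$

By hypothesis, we can choose $h,\zeta$ with $f[\Psi_0]\ne0$. The kernel $\mathcal K[\Psi(t)]$ arises from $\Psi(t)$ by contractions on the two sides of each relevant bipartition. Its squared $j$-th singular value is therefore at most $\lambda_j(t)$, $n_j^A(t)$ and $n_j^B(t)$.

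For $\varphi$ in the operator domain of $H$,

$$\Big(-\frac{\partial_x^2}{2\mathcal M_A}-\frac{\partial_y^2}{2\mathcal M_B}+g_{AB}\,\delta(x-y)\Big)\mathcal K=r,\qquad\|r\|\le C\big(\|H\varphi\|+\|\varphi\|_Q\big).$$

Indeed, derivatives in $\tilde x$ move onto $h$, and commutators with $\zeta$ are of first order. Every other contact term involves an integrated coordinate and is square integrable by Eq. (3). That inequality also gives $\|f\|\le C\|\varphi\|_Q$.

Take Fourier series on an interval of length $\ell$ containing the support of $\zeta$ in its interior. Then

$$E_{kl}\,\mathcal K_{kl}=r_{kl}-g_{AB}f_{k+l},\qquad E_{kl}=\frac{2\pi^2}{\ell^2}\Big(\frac{k^2}{\mathcal M_A}+\frac{l^2}{\mathcal M_B}\Big).\tag{E1}$$

*A block with large trace.* Average $\Psi(t)$ against a smooth probability density supported in $(0,T)$, and call the result $\bar\Psi$. Integration by parts shows that $\bar\Psi$ lies in the domain of $H$. If the density is concentrated near zero, $\bar\Psi$ is close to $\Psi_0$ in $Q$, so $f_d[\bar\Psi]\ne0$ for some integer $d$.

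Consider the $n\times n$ block

$$B_n[\varphi]=(\mathcal K_{k,d-l})_{n\le k,l<2n}.$$

For large $n$, its energies $E_{k,d-l}$ are comparable to $n^2$. Equation (E1) and the Cauchy–Schwarz inequality give

$$\operatorname{tr}B_n[\bar\Psi]=-g_{AB}\,f_d[\bar\Psi]\sum_{k=n}^{2n-1}E_{k,d-k}^{-1}+O(n^{-3/2}).$$

The first term has modulus at least $c/n$. By linearity, there is a time $t\in[0,T]$ with

$$|\operatorname{tr}B_n[\Psi(t)]|\ge c/n.\tag{E2}$$

*Hilbert–Schmidt bound.* Equation (E1) also yields

$$\|B_n[\varphi]\|_2\le Cn^{-2}\big(\sqrt n\,\|\varphi\|_Q+\|H\varphi\|\big).\tag{E3}$$

For large $\Lambda$, let $\varphi$ be the spectral component of $\Psi_0$ with $\Lambda<H\le2\Lambda$. The difference $H-H'$ consists of contact terms and a potential of degree at most one. Using $H'\Psi_0=E\Psi_0$ and Eq. (3),

$$\Lambda\|\varphi\|^2\le\langle\varphi,H\Psi_0\rangle\le C\Big(\|\varphi\|+\sum_\chi\|\varphi|_\chi\|\Big)\le C\Lambda^{1/4}\|\varphi\|.$$

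Thus $\|\varphi\|\le C\Lambda^{-3/4}$. Split $\Psi(t)=\Psi_<+\Psi_>$ at the energy $n^2$. Dyadic summation gives, uniformly in $t$,

$$\|\Psi_>\|\le Cn^{-3/2},\qquad\|H\Psi_<\|\le Cn^{1/2},\qquad\|\Psi_<\|_Q\le C.$$

Apply Eq. (E3) to $\Psi_<$ and the trivial bound $\|B_n[\varphi]\|_2\le\|\varphi\|$ to $\Psi_>$. This gives $\|B_n[\Psi(t)]\|_2\le Cn^{-3/2}$.

Let $s_i$ be the singular values of the block at the time in Eq. (E2). For $j\le n$,

$$\frac cn\le\sum_is_i\le C\sqrt j\,n^{-3/2}+n\,s_j.$$

Choosing $n$ to be a sufficiently large fixed multiple of $j$ gives $s_j\ge cj^{-2}$. The singular values of a block do not exceed those of the full kernel, so Eq. (9) follows.

*Ground states have nonzero contact.* Suppose that a ground state of $H'$ vanished on $x_1^A=x_1^B$. By symmetry it would vanish on all interspecies planes.

Cut it into pieces according to the order in which the species labels appear along the line. Each piece lies in $Q$ and has the correct exchange symmetry, and the norms and energies of the pieces add. Some nonzero piece is therefore a ground state.

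Take an ordering region of the particles in which this piece is nonzero. It has an interspecies face, across which the piece vanishes identically. The contact term on that face is zero. On the two adjacent regions joined through the open face, the piece thus solves an elliptic equation with polynomial coefficients and is real analytic. It vanishes on one region and hence on both, a contradiction. ∎

## References

[1] T. Sowiński and M. Á. García-March, Rep. Prog. Phys. **82**, 104401 (2019).

[2] H.-D. Meyer, U. Manthe and L. S. Cederbaum, Chem. Phys. Lett. **165**, 73 (1990).

[3] O. E. Alon, A. I. Streltsov and L. S. Cederbaum, Phys. Rev. A **76**, 062501 (2007).

[4] L. Cao, V. Bolsinger, S. I. Mistakidis, G. M. Koutentakis, S. Krönke, J. M. Schurer and P. Schmelcher, J. Chem. Phys. **147**, 044106 (2017); arXiv:1704.03810.

[5] D. Conte and C. Lubich, ESAIM Math. Model. Numer. Anal. **44**, 759 (2010).

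[6] M. Bachmayr, T. Jin, P. Sachsenmaier and F. Vismara, arXiv:2608.06905.

[7] P. Jeszenszki, H. Luo, A. Alavi and J. Brand, arXiv:1806.11268.

[8] A. V. Sobolev, arXiv:2103.11896.

[9] P. Hearnshaw, arXiv:2412.16073.

[10] H. Yserentant, *Regularity and Approximability of Electronic Wave Functions* (Springer, 2010).

[11] L. Meng and D. Zhou, arXiv:2509.10805.

[12] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975).

[13] D. V. Shalashilin and M. S. Child, J. Chem. Phys. **113**, 10028 (2000).

[14] E. Cordero and F. Nicola, arXiv:1405.3121.

[15] K. Kato, M. Kobayashi and S. Ito, arXiv:1212.5710.

[16] U. Niederer, Helv. Phys. Acta **46**, 191 (1973).

[17] A. J. E. M. Janssen, J. Fourier Anal. Appl. **1**, 403 (1995).

[18] K. Gröchenig, *Foundations of Time-Frequency Analysis* (Birkhäuser, 2001), Chaps. 7 and 13.

[19] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[20] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique (1980–81).

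[21] F. R. Petruzielo, A. A. Holmes, H. J. Changlani, M. P. Nightingale and C. J. Umrigar, Phys. Rev. Lett. **109**, 230201 (2012).

[22] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[23] C. A. McCarthy, Israel J. Math. **5**, 249 (1967).
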